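\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\MinDiv}{\mathrm{MinDiv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Diversity of Solutions on Tree Decompositions:\\ Multisets, Ranks, and the Minimum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baste et al.\ showed how to turn a dynamic program with $s$ transitions per node of a tree decomposition into an algorithm that finds $r$ solutions with a large sum of pairwise Hamming distances, at a cost of about $s^r$ per node. We strengthen this theorem in two directions. First, we lower the cost to $\binom{s+r-1}{r}$, and show that $s$ may be replaced by the tensor rank of the transitions. For large $s$ and $r$, in any proportion, a polynomial improvement of this bound would beat the standard algorithm for satisfiability parameterized by pathwidth. Second, we extend the theorem to the \emph{minimum} pairwise distance. For every fixed $\eps>0$ we obtain a $(1-\eps)$-approximation at a cost of $s^r2^{O(r\log^5 r)}$ per node, times a fixed polynomial in the distance. The loss of $\eps$ cannot be avoided: the exact problem is W[1]-hard in $r$ already for vertex covers in a disjoint union of paths.
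\end{abstract}

\section{Introduction}

A mathematical model rarely records everything that its user cares about. It is therefore often better to offer several good solutions that differ substantially than to offer a single optimal one. Baste, Fellows, Jaffke, Masa\v{r}\'{\i}k, de Oliveira Oliveira, Philip and Rosamond~\cite{Baste} studied this task in parameterized complexity. They proved a general lifting theorem: a dynamic program that finds one solution on a tree decomposition can be converted mechanically into one that finds a diverse list of solutions. In this work we ask how expensive this conversion has to be, and we extend it to the measure of diversity for which it was left open.

\paragraph{A Formal Notion of Diversity}
A \emph{vertex-problem} $\cP$ is a set of pairs $(G,S)$ with $S\subseteq V(G)$, and we call such an $S$ a \emph{solution}. For a list $S_1,\dots,S_r$ of solutions, with repetitions allowed, we consider
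\[
\Div(S_1,\dots,S_r)=\sum_{i<j}|S_i\triangle S_j|
\qquad\text{and}\qquad
\MinDiv(S_1,\dots,S_r)=\min_{i<j}|S_i\triangle S_j|.
\]
Given $G$, $r$ and $d$, we ask whether some list has value at least $d$. The word \emph{diversity} on its own refers to $\Div$.

\paragraph{Diversity and Dynamic Programming}
In~\cite{Baste}, a dynamic program is modeled as a \emph{core}, which lists the permitted transitions at each of the $N$ nodes of a decomposition. Its \emph{size} is the largest number of transitions at a node. For problems with cores of sizes $s_1,\dots,s_r$, the main theorem of~\cite{Baste} handles $\Div$ in time $O(d^2N\prod_i s_i)$, in addition to the time for running the cores. Drabik and Masa\v{r}\'{\i}k~\cite{DM} removed the factor $d^2$. For $r$ solutions of one problem this gives $O(Ns^r)$, the best explicit bound for general cores that we know of.

Our first result (Theorem~\ref{thm:sum}) replaces $s^r$ by
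\[
M(s,r)=\binom{s+r-1}{r}.
\]
This is about $s^r/r!$ when $r^2\le s$, less than $4^r$ when $s=r$, and polynomial in $r$ when $s$ is fixed. Moreover, at the price of a polynomial factor, $s$ can be replaced by the \emph{rank} of the core. The rank never exceeds the size, and on a path decomposition it is just the number of states. Theorem~\ref{thm:tight} shows that the exponent of $M(s,r)$ cannot be lowered without a corresponding gain for satisfiability on formulas of bounded pathwidth. This holds whether $r$ is a large constant, $s$ is a large constant, or both grow.

\paragraph{Discussion of the Diversity Measure}
A list with a large sum of distances may repeat a few solutions many times, which makes $\MinDiv$ the more attractive measure. For it, the algorithms of~\cite{Baste,DM} pay an additional factor $d^{O(r^2)}$. Baste et al.\ asked whether fixed-parameter tractability survives when $d$ is unbounded.

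Our second result (Theorem~\ref{thm:min}) says that it does, up to a factor $1-\eps$ in the distance. The running time keeps the term $N\prod_i s_i$ of the original theorem. The factor $d^{O(r^2)}$ is replaced by a fixed polynomial in $d$ times the smaller of
\[
(r/\eps)^{O(r^2)}\qquad\text{and}\qquad 2^{O(\eps^{-2}r\log^5(r/\eps))}.
\]
So for fixed $\eps$ the exponent is nearly linear in $r$, although $\binom r2$ distances have to be controlled. For exact solutions the answer is negative in a strong sense. The problem is W[1]-hard in $r$ for vertex covers in a disjoint union of paths, even without a bound on their size (Theorem~\ref{thm:paths}).

\paragraph{Discussion of the Lower Bounds}
Refutations of the Exponential Time Hypothesis were announced in October 2026 (see~\cite{Kundu,Molter}), and we use neither that hypothesis nor its strong form. Our lower bounds are W[1]-hardness results or explicit reductions that preserve exponents. Theorem~\ref{thm:tight} implies optimality under the primal pathwidth hypothesis of Lampis~\cite{LampisPW}, which says that satisfiability has no $(2-\eps)^w|\varphi|^{O(1)}$ algorithm on formulas $\varphi$ of pathwidth $w$. We know of no refutation of this hypothesis, and the reduction is valid in any case.

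\paragraph{Related Work}
The theory of shifted optimization of Gajarsk\'y, Hlin\v{e}n\'y, Kouteck\'y and Onn~\cite{GHKO} already gives a polynomial dependence on $r$ for MSO-definable problems on graphs of fixed treewidth. Counting solutions by their state is the elementary part of our first result; the rank bound and the matching reduction are the substantial parts. Algebraic treatment of join nodes for a single solution is well established~\cite{Rooij,Brand}. Gima~\cite{Gima} treats diverse optimum solutions under $\Div$.

The earlier result closest to our hardness results for $\MinDiv$ is due to Funayama, Kobayashi and Uno~\cite{FKU}. They reduce \textsc{Unary Bin Packing} with $b$ bins to finding $2b$ far-apart shortest paths, so W[1]-hardness of this measure as such is not new. We start from the same problem, and reach treewidth one in one reduction and $O(\sqrt b)$ solutions in another.

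Approximation algorithms for diverse solutions appear in~\cite{Hanaka,Galvez}, and rounded dynamic programming on tree decompositions in~\cite{LampisAS}. Our scheme also borrows the idea of approximate convex Pareto sets~\cite{DY} and the merging schedule of Bentley and Saxe~\cite{BS}.

\section{Preliminaries}

We write $[a,b]=\{a,\dots,b\}$ and $n=|V(G)|$. Logarithms are binary. Inequalities between vectors hold coordinatewise, and $\one$ is the all-ones vector. Note that $M(s,r)$ is the number of multisets of size $r$ over $s$ elements. For tree decompositions and parameterized complexity we refer to~\cite{Cygan}. As in~\cite{Baste}, decompositions are rooted, the root bag is empty, and every node has at most two children.

Our algorithms use only the output of a core, which we describe as follows.

\begin{definition}[Tables]
\emph{Tables} consist of a rooted tree $T$ with $N$ nodes and the following data.
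\begin{itemize}
\item Every node $t$, with children $t_1,\dots,t_c$ and $c\le2$, has a finite set $Q_t$ of \emph{states} and a set $\Delta_t\subseteq Q_t\times Q_{t_1}\times\dots\times Q_{t_c}$ of \emph{transitions}. Some states of the root are \emph{accepting}.
\item Every vertex $v$ is \emph{attached} to a node $t(v)$ and has a set $Y_v\subseteq Q_{t(v)}$. Distinct vertices are attached to distinct nodes.
\end{itemize}
A \emph{partial witness} at $t$ assigns states $\alpha(\cdot)$ to the subtree rooted at $t$ so that each of its nodes uses a transition. It \emph{encodes} the set of vertices $v$ attached to this subtree with $\alpha(t(v))\in Y_v$. A \emph{witness} is a partial witness at the root whose top state is accepting. The \emph{solutions} are the sets encoded by witnesses, and the \emph{size} is $s=\max_t|\Delta_t|$.
\end{definition}

In the language of~\cite{Baste}, $\Delta_t$ is the relation $\mathrm{Process}(t)$, the node $t(v)$ is the one at which $v$ is forgotten, and $Y_v$ is given by the vertex-membership function. If a node forgets several vertices, we insert nodes above it that copy its state. This adds at most $n$ nodes and does not increase the size. We discard states that head no transition, so that $|Q_t|\le s$. Cores that run on the same decomposition share $T$ and the nodes $t(v)$. The time for producing the tables is to be added to our general bounds.

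\begin{definition}[Rank]
Tables have \emph{rank at most $\rho$} if $|Q_t|\le\rho$ for all $t$, and every node $t$ with two children comes with rational matrices $U,U',U''$ such that
\[
K_t(a,b,c)=\sum_{k=1}^{\rho}U_{ak}U'_{kb}U''_{kc}
\]
is positive for $(a,b,c)\in\Delta_t$ and zero otherwise.
\end{definition}

Using one index $k$ per transition shows that tables of size $s$ have rank at most $s$.

Finally, suppose that $r$ tables on the same tree are given, possibly with repetitions. A \emph{state list} $\ba=(a_1,\dots,a_r)$ at $t$ has one state from each of them. Transition lists and lists of partial witnesses are defined in the same way.

\section{A First Example: Diverse Vertex Cover}\label{sec:example}

Let $m_v$ be the number of sets in a list that contain $v$. As observed in~\cite{Baste},
\begin{equation}\label{eq:div}
\Div(S_1,\dots,S_r)=\sum_v m_v(r-m_v).
\end{equation}
More generally, for $g:[0,r]\to\mathbb Z$ we call $\sum_v g(m_v)$ the \emph{score} of the list. Diversity is always less than $r^2n$. Hence for
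\begin{equation}\label{eq:g}
g(m)=m(r-m)-r^2nm
\end{equation}
the lists of maximum score are the most diverse lists of solutions of minimum size. The score does not depend on the order of the list, and a dynamic program need not remember this order either.

\begin{proposition}\label{prop:vc}
Given a nice tree decomposition of width $w$ with $N$ nodes, the maximum diversity of $r$ minimum vertex covers can be computed with $M(2^{w+1},r)\cdot(r+w)^{O(1)}\cdot N$ arithmetic operations.
\end{proposition}

\begin{proof}
At each node, consider the multisets of $r$ vertex covers of the graph induced by the bag. For each of them, store the best score under~\eqref{eq:g}, summed over the vertices no longer in the bag, of $r$ covers of the processed subgraph with these traces on the bag.

When $v$ is introduced, copy the value of the multiset obtained by deleting $v$. When $v$ is forgotten, each multiset of the child offers its value plus $g(m_v)$ to the multiset obtained by deleting $v$. At a join node, add the two values of the same multiset. This is correct because two lists with the same multiset of traces can be reordered so that their traces agree. Each case takes one pass over at most $M(2^{w+1},r)$ multisets.
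\end{proof}

\section{Computing Diverse Solutions from Multisets of States}

We now treat arbitrary cores. Like the theorem in~\cite{Baste}, the following one allows the solutions to come from different problems.

\begin{theorem}\label{thm:sum}
Let $\cP_1,\dots,\cP_p$ be vertex-problems whose cores produce tables of sizes $s_1,\dots,s_p$ on a common decomposition of $G$. Let $r=r_1+\dots+r_p$ with all $r_j\ge1$, and let $g:[0,r]\to\mathbb Z$. The maximum score of a list with $r_j$ solutions of $\cP_j$ for each $j$ can be computed
\begin{enumerate}[(a)]
\item with $O\bigl(r^2N\prod_j M(s_j,r_j)\bigr)$ arithmetic operations;
\item in time $\prod_j M(\rho_j,r_j)\cdot(rN\rho\beta)^{O(1)}$, if the tables have ranks at most $\rho_1,\dots,\rho_p$. Here $\rho=\max_j\rho_j$, and $\beta\ge2$ bounds $|g|$ and the bit length of the entries of the given matrices.
\end{enumerate}
\end{theorem}

For $s\ge2$ we have $M(s,r)\le(r+1)2^{-r}s^r$, so for a single problem the bound in (a) is never worse than $O(Ns^r)$. For (b) we need to apply a tensor power of a matrix without leaving the space of symmetric functions. For a matrix $U$ and a function $A$ on $[1,\rho]^r$, put
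\[
(U^{\otimes r}A)(\ba)=\sum_{\mathbf b}\Bigl(\prod_{i=1}^r U_{a_ib_i}\Bigr)A(\mathbf b).
\]
If $A$ is symmetric, then so is $U^{\otimes r}A$. We regard symmetric functions as functions of multisets.

\begin{lemma}\label{lem:transform}
Let $U\in\mathbb Q^{\rho\times\rho}$, and let $A:[1,\rho]^r\to\mathbb Q[z]$ be symmetric, with values over a common denominator. Then $U^{\otimes r}A$ can be computed in time $M(\rho,r)$ times a polynomial in $\rho$, $r$, the degrees and the bit lengths.
\end{lemma}

\begin{proof}
Gaussian elimination writes $U$ as a product of $O(\rho^2)$ matrices, each of which is diagonal (possibly singular) or of the form $I+c\,e_xe_y^{\top}$ with $x\ne y$. An exchange of two rows or columns is a product of four such matrices. All entries have polynomial bit length~\cite{Edmonds}. Since $(U_1U_2)^{\otimes r}=U_1^{\otimes r}U_2^{\otimes r}$, we can apply the factors one at a time.

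Let $\mu$ be a multiset, viewed as a vector of multiplicities. A diagonal matrix $D$ multiplies $A(\mu)$ by $\prod_xD_{xx}^{\mu(x)}$. The matrix $I+c\,e_xe_y^{\top}$ replaces $A(\mu)$ by
\[
\sum_{k=0}^{\mu(x)}\binom{\mu(x)}{k}c^kA(\mu-ke_x+ke_y),
\]
because each position holding $x$ either keeps it, or changes to $y$ and contributes a factor $c$. Each factor thus costs polynomially many operations per multiset. It adds polynomially many bits to the numerators and to the common denominator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
After adding a constant, we may assume that $g\ge0$. Divide the $r$ positions into classes of sizes $r_1,\dots,r_p$. For a state list $\ba$ at $t$, let $g_t(\ba)=g(|\{i:a_i\in Y_v\}|)$ if $t=t(v)$, where $Y_v$ is taken from the tables of position $i$. Let $g_t=0$ if no vertex is attached to $t$. Let $F_t(\ba)$ be the best score, summed over the vertices attached to the subtree at $t$, of a list of partial witnesses with top states $\ba$. It is $-\infty$ if there is no such list. Partial witnesses at different children can be chosen independently, so
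\begin{equation}\label{eq:rec}
F_t(\ba)=g_t(\ba)+\max\Bigl\{\sum_{k=1}^{c}F_{t_k}(\ba^k)\;:\;(\ba,\ba^1,\dots,\ba^c)\text{ is a transition list}\Bigr\}.
\end{equation}
The answer is the maximum of $F$ over the accepting state lists at the root. Permuting the positions within a class changes neither $F_t$ nor $g_t$. We therefore store one value for each $p$-tuple of multisets.

(a) Two transition lists that differ by such a permutation contribute the same value to the same stored entry. So it suffices to enumerate the $\prod_jM(s_j,r_j)$ tuples of multisets of transitions. For each, we sort its projections to $t$ and to the children, compute their indices from a table of binomial coefficients, and update one entry. This takes $O(r^2)$ operations.

(b) Leaves are immediate. For a child $t_k$, let $A_k(\ba)=z^{F_{t_k}(\ba)}$, with $z^{-\infty}=0$. Suppose that $t$ has two children, and write $K^{(i)}$ for the function $K_t$ of the tables at position $i$. Consider
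\[
B(\ba)=\sum_{\mathbf b,\mathbf c}\Bigl(\prod_{i=1}^rK^{(i)}(a_i,b_i,c_i)\Bigr)A_1(\mathbf b)A_2(\mathbf c).
\]
The product is positive on transition lists and zero elsewhere. Thus nothing cancels, and $\deg B(\ba)$ is the maximum in~\eqref{eq:rec}. If $p=1$, expanding $K_t$ gives
\[
B=U^{\otimes r}\bigl((U'^{\otimes r}A_1)\odot(U''^{\otimes r}A_2)\bigr),
\]
where $\odot$ is the pointwise product. For general $p$ the same formula holds, with the matrices of each class applied to the positions of that class. If $t$ has one child, we instead apply the $0/1$ matrices of the relations $\Delta_t$ to $A_1$.

Pad the matrices of class $j$ with zeros to order $\rho_j$. All intermediate functions are symmetric within classes, so they have $\prod_jM(\rho_j,r_j)$ values. We apply Lemma~\ref{lem:transform} to one class at a time, for each fixed choice of multisets in the other classes. Degrees are $O(N\beta)$. Only the degree of $B(\ba)$ is kept, so bit lengths do not grow from node to node.
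\end{proof}

\subsection{An Illustrative Application of Theorem~\ref{thm:sum}}

The usual core for \textsc{Dominating Set} on a nice tree decomposition gives each vertex of the bag one of three marks: $\mathsf{in}$ (in the solution), $1$ (outside and already dominated) or $0$ (outside and not yet dominated). At a join node, the marks $(a,b,c)$ of a vertex satisfy $a=b=c=\mathsf{in}$, or $b,c\in\{0,1\}$ and $a=b\vee c$. These are five triples, so the bound of~\cite{Baste,DM} for this core is $5^{(w+1)r}$. However, writing $[\cdot]$ for truth values, the indicator of the five triples is
\[
[a{=}\mathsf{in}][b{=}\mathsf{in}][c{=}\mathsf{in}]+\bigl([a{=}0]-[a{=}1]\bigr)[b{=}0][c{=}0]+[a{=}1][b{\ne}\mathsf{in}][c{\ne}\mathsf{in}].
\]
Taking the product over the bag shows that the rank is at most $3^{w+1}$. With the score~\eqref{eq:g} we obtain the following.

\begin{corollary}
Given a tree decomposition of width $w$, the maximum diversity of $r$ minimum dominating sets can be computed in time $M(3^{w+1},r)\cdot(3^wrn)^{O(1)}$.
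\end{corollary}

\section{Diversity under the Minimum Distance}

\begin{theorem}\label{thm:min}
Let $\cP_1,\dots,\cP_r$, with $r\ge2$, be vertex-problems whose cores produce tables of sizes $s_1,\dots,s_r$ on a common decomposition of $G$. Let $d\ge1$ and $0<\eps<1$. There is a deterministic algorithm with running time
\[
\Gamma\cdot d^{O(1)}\cdot N\cdot\prod_{i=1}^rs_i,
\qquad
\log\Gamma=O\bigl(\min\{r^2\log(r/\eps),\ \eps^{-2}r\log^5(r/\eps)\}\bigr),
\]
that correctly reports one of the following: no list of solutions has $\MinDiv\ge d$, or some list has $\MinDiv\ge(1-\eps)d$. In the second case, a random procedure with the same running time outputs such a list with probability at least $1/2$.
\end{theorem}

Rounding the vector of distances at every node would let errors accumulate over the whole tree. Instead, we split this vector into a small pending part and a rounded part. The pending part is tracked only through linear functions, which a dynamic program optimizes without error. Once it is large enough, we replace it by a convex combination of the stored alternatives and add it to the rounded part. Each contribution is rounded only $O(\log(r/\eps))$ times. The convex combinations define a random list of solutions, whose distances are unlikely to be much smaller than the rounded values.

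\subsection{Two Small Nets}

Let $\Pi$ be the set of pairs from $[1,r]$. The \emph{cut vector} of $A\subseteq[1,r]$ is the indicator, in $\{0,1\}^\Pi$, of the pairs with exactly one element in $A$. An \emph{$m$-metric} is a sum of at most $m$ cut vectors. We use two known results, both for $0<\delta\le1/2$.
\begin{itemize}
\item Every nonnegatively weighted graph on $r$ vertices has a reweighted subgraph with $O(r/\delta^2)$ edges in which every cut has between $1-\delta$ and $1$ times its original weight~\cite{BSS}.
\item Any $r$ points of a Euclidean space can be mapped to $\mathbb R^k$, with $k=O(\delta^{-2}\log r)$, so that each squared distance is multiplied by a factor between $1$ and $1+\delta$~\cite{JL}.
\end{itemize}

\begin{lemma}\label{lem:nets}
Let $0<\delta,\gamma\le1/2$ be rational and $m\ge1$. There are explicit sets $\Omega,\cN\subseteq\mathbb Q^\Pi$, of size at most $(r/\delta\gamma)^{O(\delta^{-2}r\log r)}$, with the following properties.
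\begin{enumerate}[(i)]
\item For every probability vector $p$ on $\Pi$ there is $\omega\in\Omega$ such that all $m$-metrics $x$ satisfy
\[(1-\delta)\ip px-\gamma m\le\ip\omega x\le\ip px.\]
Moreover, $|\Omega|\le(r/\gamma)^{O(r^2)}$.
\item For every $m$-metric $x$ there is $\bar x\in\cN$ with $x\le\bar x\le(1+\delta)x+\gamma m\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sparsify the graph with edge weights $p$. Summing over the singleton cuts shows that the new weights have total at most $1$. Round them down to multiples of $\gamma/r^2$, which lowers the inner product with $x$ by at most $\gamma m$. So we can let $\Omega$ consist of all vectors with $O(r/\delta^2)$ nonzero entries that are multiples of $\gamma/r^2$ in the unit interval.

(ii) We have $x_{ij}=\|\xi_i-\xi_j\|^2$ for some $\xi_1,\dots,\xi_r\in\{0,1\}^m$. Hence there are $z_1=0,z_2,\dots,z_r\in\mathbb R^k$ with
\[x_{ij}/m\le\|z_i-z_j\|^2\le(1+\delta)x_{ij}/m\le2.\]
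Round each coordinate to the nearest multiple of $\theta=\gamma/8k$, obtaining points $z'_i$. Each squared distance changes by at most $k\theta(2\sqrt2+\theta)\le\gamma/2$. So $\bar x_{ij}=m(\|z_i'-z_j'\|^2+\gamma/2)$ is as required. Let $\cN$ consist of the vectors that arise in this way from all $r$-tuples of grid points with coordinates of absolute value at most $2$. There are $(k/\gamma)^{O(rk)}$ of them.
\end{proof}

\subsection{The Algorithm}

It suffices to prove Theorem~\ref{thm:min} with $1-8\eps$ in place of $1-\eps$, where $1/\eps\ge8$ is an integer. We may assume that $d\ge R:=2\lceil\log r\rceil/\eps^2$. Otherwise, replace each vertex by $R$ copies attached to consecutive nodes that repeat the same state. This multiplies all distances by $R$, and we multiply $d$ by $R$ as well. Put
\[
\mu=\lfloor d/R\rfloor,\quad \eta=\frac\eps\mu,\quad L=\Bigl\lceil \frac{r^2d}{\mu}\Bigr\rceil,\quad H=\lfloor\log L\rfloor,\quad\delta=\frac{\eps}{H+1},\quad\tau=\frac{\eps d}{L}.
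\]
Then $L=O(\eps^{-2}r^2\log r)$. Take $\Omega$ and $\cN$ from Lemma~\ref{lem:nets} for $r^2d$-metrics and $\gamma=\eps/(r^2L)$. The additive error in that lemma is then $\tau$. For $j\in[0,H]$ and $z\in\cN$, let
\[
\lambda_j(z)=(1-\eps)(1+\delta)^{-j-1}z-(3\cdot2^j-1)\tau\one.
\]
A \emph{label} is a vector $\sum_{j\in J}\lambda_j(z_j)$ with $J\subseteq[0,H]$ and all $z_j\in\cN$. Let $\cL$ be the set of labels.

For a state list $\ba$ at $t=t(v)$, let $\chi_t(\ba)$ be the cut vector of $\{i:a_i\in Y_v\}$. At the other nodes let $\chi_t=0$. Working from the leaves to the root, we compute \emph{records} $(\ba,\ell,m,y)$. Here $\ba$ is a state list, $\ell$ is a label, $0\le m<\mu$, and $y$ is an $m$-metric. At a node $t$ we take four steps.
\begin{enumerate}
\item \emph{Combine.} For every transition list $(\ba,\ba^1,\dots,\ba^c)$, all records $(\ba^k,\ell^k,m^k,y^k)$ at the children, and each $\iota\in\{0,1\}$, form the \emph{candidate}
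\[\Bigl(\ba,\ \sum_k\ell^k,\ \iota+\sum_km^k,\ \iota\chi_t(\ba)+\sum_ky^k\Bigr).\]
\item \emph{Prune.} Group the candidates by their first three entries. In each group keep, for each $\omega\in\Omega$, one candidate whose last entry $y$ maximizes $\ip\omega y$.
\item \emph{Pass on.} For every kept candidate $(\ba,\ell,m,y)$ with $m<\mu$ and every label $\ell'\le\ell$, create the record $(\ba,\ell',m,y)$.
\item \emph{Flush.} For every group $(\ba,\ell,m)$ with $m\ge\mu$ and every label $\ell'$, test by linear programming whether $\ell'\le\ell+\bar y$ for some convex combination $\bar y$ of the vectors kept in the group. If so, create the record $(\ba,\ell',0,0)$.
\end{enumerate}
The algorithm \emph{accepts} if the root has a record with an accepting state list and $\ell\ge(1-6\eps)d\one$.

\begin{lemma}\label{lem:sound}
If the algorithm accepts, then we can sample a list of solutions that has $\MinDiv\ge(1-8\eps)d$ with probability at least $1/2$.
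\end{lemma}

\begin{proof}
With every record or candidate $(\ba,\ell,m,y)$ at $t$ we associate a random list of partial witnesses with top states $\ba$. We show by induction that the vector $D$ of pairwise distances of the encoded sets satisfies
\begin{equation}\label{eq:valid}
\mathbb E\,e^{-\eta D_\pi}\le e^{-\eta((1-\eps)\ell_\pi+y_\pi)}\qquad\text{for all }\pi\in\Pi.
\end{equation}
In Step~1, sample independently at the children. Then $D=\chi_t(\ba)+\sum_kD^k$, and~\eqref{eq:valid} follows by multiplying the bounds of the children. Steps~2 and~3 clearly preserve~\eqref{eq:valid}.

In Step~4, choose a kept candidate with the probabilities given by the convex combination, and then sample from that candidate. Since $m<2\mu$, we have $0\le\eta y_\pi\le2\eps$. In this range $e^{-\eta y_\pi}\le1-(1-\eps)\eta y_\pi$. Averaging over the chosen candidate gives
\[
\mathbb E\,e^{-\eta D_\pi}\le e^{-\eta(1-\eps)\ell_\pi}\bigl(1-(1-\eps)\eta\bar y_\pi\bigr)\le e^{-\eta(1-\eps)(\ell_\pi+\bar y_\pi)}\le e^{-\eta(1-\eps)\ell'_\pi}.
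\]

For the accepting record, the right side of~\eqref{eq:valid} is at most $e^{-\eta(1-7\eps)d}$. By Markov's inequality, $D_\pi\le(1-8\eps)d$ has probability at most $e^{-\eta\eps d}\le e^{-\eps^2R}\le r^{-2}$. A union bound over $\Pi$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:complete}
If some list of solutions has $\MinDiv\ge d$, then the algorithm accepts.
\end{lemma}

\begin{proof}
Fix such a list and witnesses for it, and let $\ba_t$ be their state list at $t$. For each pair of solutions, mark $d$ vertices on which they differ. At most $r^2d$ vertices are marked. For a set $W$ of marked vertices, let $x(W)=\sum_{v\in W}\chi_{t(v)}(\ba_{t(v)})$, and let $\bar x(W)\in\cN$ be its approximation from Lemma~\ref{lem:nets}(ii).

\emph{Blocks.} We define pending sets $P_t$ from the leaves upwards. Let $P'_t$ be the union of the pending sets of the children, together with the vertex attached to $t$ if it is marked. If $|P'_t|<\mu$, put $P_t=P'_t$. Otherwise, declare $P'_t$ a \emph{block} and put $P_t=\emptyset$. Blocks are disjoint, so there are at most $L$ of them.

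\emph{Labels.} A \emph{bundle of order $j$} is a union of $2^j$ blocks. At each node we partition the blocks of its subtree into bundles of pairwise different orders. To do so, take the bundles of the children and the new block, if there is one, and merge two bundles of equal order for as long as possible. All orders are at most $H$. Let $\ell_t\in\cL$ be the sum of $\lambda_j(\bar x(W))$ over the resulting bundles $W$, where $j$ is the order of $W$.

For disjoint $W$ and $W'$, Lemma~\ref{lem:nets}(ii) gives
\begin{align*}
\lambda_{j+1}(\bar x(W\cup W'))&\le(1-\eps)(1+\delta)^{-j-1}\bigl(x(W)+x(W')\bigr)-2(3\cdot2^j-1)\tau\one\\
&\le\lambda_j(\bar x(W))+\lambda_j(\bar x(W')).
\end{align*}
It also gives $\lambda_0(\bar x(W))\le(1-\eps)x(W)-\tau\one$. Let $\ell'_t$ be the sum of the labels of the children of $t$. We conclude that
\begin{equation}\label{eq:labels}
\ell_t\le\ell'_t\ \text{ if $P'_t$ is not a block},\qquad
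\ell_t\le\ell'_t+(1-\eps)x(P'_t)-\tau\one\ \text{ if it is}.
\end{equation}

\emph{Records.} We claim that for every node $t$ and every $\omega\in\Omega$, there is a record $(\ba_t,\ell_t,|P_t|,y)$ with $\ip\omega y\ge\ip\omega{x(P_t)}$. By induction and linearity, for every $\omega$ the group $(\ba_t,\ell'_t,|P'_t|)$ contains a candidate with $\ip\omega y\ge\ip\omega{x(P'_t)}$. Step~2 keeps such a candidate. If $P'_t$ is not a block, the claim follows from Step~3 and~\eqref{eq:labels}.

Suppose that $P'_t$ is a block. For any probability vector $p$, take $\omega$ from Lemma~\ref{lem:nets}(i). The vector $y$ kept for $\omega$ satisfies
\[
\ip py\ge\ip\omega y\ge\ip\omega{x(P'_t)}\ge(1-\eps)\ip p{x(P'_t)}-\tau.
\]
By the minimax theorem, some convex combination of the kept vectors is at least $(1-\eps)x(P'_t)-\tau\one$. By~\eqref{eq:labels}, Step~4 creates $(\ba_t,\ell_t,0,0)$, which proves the claim.

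At the root, the bundles contain all but fewer than $\mu\le\eps d$ marked vertices. Since $(1+\delta)^{-H-1}\ge1-\eps$, every coordinate of the label at the root is at least $(1-\eps)^2(d-\mu)-3L\tau\ge(1-6\eps)d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Correctness follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete}. A node has at most $\prod_is_i$ transition lists and at most that many state lists. For each state list, there are at most $2\mu|\cL|^2$ groups and at most $\mu|\cL|^3|\Omega|+|\cL|$ records. Each linear program has at most $|\Omega|$ variables. The total time is therefore $N\prod_is_i\cdot(dr|\cL||\Omega|/\eps)^{O(1)}$. Sampling follows stored pointers and visits each node once.

Both $\log|\Omega|$ and $\log|\cN|$ are $O(\eps^{-2}r\log^4(r/\eps))$, and $|\cL|\le(|\cN|+1)^{H+1}$. This gives the second bound on $\Gamma$.

For the first bound, keep $\Omega$, and replace $\cN$ by the set of vectors whose entries are multiples of $\tau$ between $0$ and $r^2d+\tau$. This set satisfies Lemma~\ref{lem:nets}(ii) with $\delta=0$, so we can put $\delta=0$ in the definition of $\lambda_j$. Every label then has the form $(1-\eps)\tau z-k\tau\one$, where $k$ and the entries of $z$ are nonnegative integers of size $(r/\eps)^{O(1)}$. Taking all such vectors as labels gives $|\cL|\,|\Omega|\le(r/\eps)^{O(r^2)}$.
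\end{proof}

\section{Diversity as a Source of Hardness}

\subsection{The Sum of the Distances}

Theorem~\ref{thm:sum} suggests that $r$ solutions can jointly hold $\log M(s,r)$ bits of information. We show that the demand for diversity can force them to compute with nearly all of these bits. The idea of letting one leader operate on the numbers of agents in each state is familiar from population protocols~\cite{AAE}.

An instance of \textsc{Registers} consists of $h$ registers with values in $[1,K]$ and a sequence of \emph{menus}. Each menu is a set of triples $(j,u,u')$. Such a triple can be executed when register $j$ holds $u$, and it changes the value to $u'$. The question is whether, for some initial values, one can execute one triple from each menu in order.

\begin{lemma}\label{lem:registers}
Let $h$ and $r\ge h+2$ be even, and suppose that $M(q,\lfloor(r-2)/h\rfloor)\ge K$. From an instance of \textsc{Registers} we can construct tables on a path and an integer $d$, such that $r$ solutions of diversity at least $d$ exist if and only if the instance is positive. The tables have at most $hq+8$ states per node and size at most $(h+1)q+8$. The time is polynomial in $q$, $r$, $K$ and the length of the instance.
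\end{lemma}

\begin{proof}
We describe the path as a sequence of \emph{steps}, each a relation on a fixed set of states, and we call witnesses \emph{runs}. A step leaves every state unchanged unless we say otherwise, and all final states accept. A \emph{test} with set $Y$ is a step to which we attach a new vertex $v$ with $Y_v=Y$. Let $d$ be $r^2/4$ times the number of tests. By~\eqref{eq:div}, $r$ runs have diversity at least $d$ if and only if they \emph{pass} every test, meaning that exactly $r/2$ of them are in $Y$ after that step.

The states are the elements of disjoint sets $B_1,\dots,B_h$ of size $q$, and the eight states
\[p_0,\ p_1,\ \star,\ \diamond,\ \mathsf{wait},\ \mathsf{go},\ \mathsf{done},\ \bot.\]
Assign half of the registers to side $0$ and the others to side $1$. Let $Z_\sigma$ consist of $p_\sigma$ and the sets $B_j$ of side $\sigma$. Choose integers $r_j\ge\lfloor(r-2)/h\rfloor$ that sum to $r/2-1$ on each side. Encode the values $u$ of register $j$ by distinct multisets $\mu_{j,u}$ of size $r_j$ over $B_j$.

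\emph{Start.} Runs start in $p_0$, $p_1$, $\mathsf{go}$ or $\bot$. We test the sets $\{p_0,\mathsf{go}\}$ and $\{p_1,\mathsf{go}\}$. Call the runs in $\mathsf{go}$ \emph{leaders}, and let $\nu$ be their number. The two tests are passed exactly when $p_0$ and $p_1$ each hold $r/2-\nu$ runs.

\emph{Draws.} A \emph{draw} on side $\sigma$ from a state $a$ to a set $D$ consists of two steps. In the first, $a$ may change to $\star$, and we test $Z_{1-\sigma}\cup\{\star,\mathsf{wait},\mathsf{done}\}$. In the second, $\star$ must change to a state of $D$. Whenever we use a draw, $Z_{1-\sigma}$ will hold exactly the $r/2-\nu$ runs that started in $p_{1-\sigma}$. So the test is passed if and only if the number of runs that move equals the number of leaders currently in $\mathsf{go}$.

\emph{Filling.} For each register $j$, of side $\sigma$, we make $r_j$ draws from $p_\sigma$ to $B_j$. The next step has no transition from $p_0$ or $p_1$, and it changes $\mathsf{go}$ to $\mathsf{wait}$. This forces $r/2-\nu=\nu(r/2-1)$, that is, $\nu=1$. Now $B_j$ holds $r_j$ runs, and their states can form any multiset.

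\emph{Menus.} For each triple $(j,u,u')$ of the current menu we add the following, with all draws on the side of $j$:
\begin{enumerate}
\item a step in which $\mathsf{wait}$ may change to $\mathsf{go}$;
\item for each $a\in B_j$, exactly $\mu_{j,u}(a)$ draws from $a$ to $\{\diamond\}$;
\item for each $a\in B_j$, exactly $\mu_{j,u'}(a)$ draws from $\diamond$ to $\{a\}$;
\item a step in which $\mathsf{go}$ changes to $\mathsf{done}$.
\end{enumerate}
If the leader is not in $\mathsf{go}$, the tests are passed exactly when no run moves. If it is, they can be passed exactly when $B_j$ holds $\mu_{j,u}$, because both multisets have size $r_j$. In that case $B_j$ holds $\mu_{j,u'}$ afterwards, and $\diamond$ is empty again. The menu ends with a step that has no transition from $\mathsf{wait}$ and changes $\mathsf{done}$ to $\mathsf{wait}$. Thus the leader executes exactly one triple from each menu.

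It follows that $r$ runs can pass all tests if and only if the instance is positive. (If $B_j$ is filled with a multiset that encodes no value, register $j$ is never used, and we may give it any initial value.) Every step has at most $q$ more transitions than there are states.
\end{proof}

To cover all proportions between $s$ and $r$, call a sequence $(s_i,r_i)_{i\ge1}$ a \emph{staircase} if $r_1$ is even and each pair arises from the previous one by increasing $s$ by $1$ or $r$ by $2$. For example, $s$ or $r$ may stay fixed forever.

\begin{theorem}\label{thm:tight}
For all $0<\alpha\le1$, $\delta>0$ and $\kappa\ge1$ there is a constant $c$ with the following property. Take any staircase with $s_1,r_1\ge c$ whose first $i$ pairs can be listed in time $O(i^\kappa)$. Suppose that, for every $i$ and all tables on a path of size at most $s_i$, the existence of $r_i$ solutions of diversity at least $d$ can be decided in time
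\[O\bigl(M(s_i,r_i)^{\alpha}(s_ir_iN)^\kappa\bigr).\]
Then satisfiability of a CNF formula $\varphi$, given with a path decomposition of width $w$ of its primal graph, can be decided in time $2^{(\alpha+\delta)w}|\varphi|^{O(1)}$.
\end{theorem}

\begin{proof}
Fix a small $\gamma>0$ and an even $h\ge1/\gamma$. Assign the variables to $w+1$ slots so that variables in a common bag have different slots. Distribute the slots evenly over $h$ registers, so that $K=2^{\lceil(w+1)/h\rceil}$. Now scan the decomposition. For each new variable, add a menu that allows an arbitrary change of the bit in its slot. For each clause, at a bag that contains its variables, add the menu of all triples $(j,u,u)$ such that $u$ makes one of its literals true. This instance of \textsc{Registers} is equivalent to $\varphi$ and has length $(K|\varphi|)^{O(1)}$.

Put $q=\lfloor(s-8)/(h+1)\rfloor$ and $r'=\lfloor(r-2)/h\rfloor$. If $c$ is large enough, then all $s,r\ge c$ satisfy
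\begin{equation}\label{eq:entropy}
\log M(q,r')\ge\frac{1-\gamma}{h+1}\log M(s,r)\qquad\text{and}\qquad\log(sr)\le\gamma\log M(s,r).
\end{equation}
To see this, let $E(x,y)=(x+y)\log(x+y)-x\log x-y\log y$. This function is increasing and homogeneous of degree one, and $E(x,y)\ge x+x\log(1+y/x)$ for $x\le y$. By Stirling's formula, $\log\binom{x+y}x=E(x,y)-O(\log\min(x,y))$. Hence, as $\min(x,y)\to\infty$, we have uniformly
\[\log\tbinom{x+y}x=(1-o(1))E(x,y)\qquad\text{and}\qquad\log(xy)=o(E(x,y)).\]
Since $q-1\ge(1-o(1))s/(h+1)$ and $r'\ge(1-o(1))r/(h+1)$, both parts of~\eqref{eq:entropy} follow.

Write $M_i=M(s_i,r_i)$, and choose the first $i$ with $(1-\gamma)\log M_i\ge(h+1)\log K$. We may assume that $w$ is large, so $i>1$. As $M_i\le(s_ir_i)^2M_{i-1}$, the second part of~\eqref{eq:entropy} gives
\[
\log M_i\le\frac{(h+1)\log K}{(1-\gamma)(1-2\gamma)}=(1+O(\gamma))w+O(h).
\]
In particular, $K$, $s_i$, $r_i$ and $i$ are all $O(2^{O(\gamma w)})$. By the first part of~\eqref{eq:entropy}, Lemma~\ref{lem:registers} applies and yields tables of size at most $s_i$. The assumed algorithm then decides $\varphi$ in total time $2^{(\alpha+O(\kappa\gamma))w}|\varphi|^{O(\kappa)}$. It remains to choose $\gamma$ small enough.
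\end{proof}

Theorem~\ref{thm:tight} concerns methods that work from the tables alone. The next result concerns a specific problem. It shows that the exponent of $r$ in Proposition~\ref{prop:vc} has to depend on the width, and gives evidence that the dependence is exponential.

\begin{theorem}\label{thm:vcsum}
Deciding whether a graph has $r$ minimum vertex covers of diversity at least $d$ is W[1]-hard parameterized by the pathwidth $w$, when $r$ is given in unary. An algorithm with running time $f(w)(rn)^{2^{o(w)}}$ would find cliques of size $h$ in time $f'(h)n^{o(h)}$.
\end{theorem}

\begin{proof}
Consider an instance of \textsc{Clique} on the vertex set $[1,K]$. We may assume that $h$ is even. For all registers $i\ne j$ and each vertex $u$, take the menu
\[\{(i,u',u'):u'\ne u\}\cup\{(j,v,v):v\text{ is adjacent to }u\}.\]
These menus can be executed exactly when the registers hold a clique. Apply Lemma~\ref{lem:registers} with $q=2$ and $r=hK+2$. It remains to simulate the runs by vertex covers.

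Encode the state after each step by $O(\log h)$ Boolean variables, and add a variable $y$ for each test, to indicate membership in the tested set. For the start and for each step, exclude every illegal assignment to the variables involved by one clause. The satisfying assignments of this formula correspond to the runs. At least one exists, namely the run that stays in $\bot$.

Build the usual graph, with an edge between the two literals of each variable, and a clique for each clause whose vertices are joined to the corresponding literals. Its minimum covers contain one end of each variable edge and all but one vertex of each clique. The sets of literals in these covers are exactly the satisfying assignments. Let $n_0$ be the number of vertices so far, and let $\Lambda=n_0r^2$. For each test, close the edge $y\bar y$ into a cycle with $2\Lambda$ new vertices. A minimum cover now alternates along each such cycle, so every new vertex copies $y$ or $\bar y$.

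Let $d$ be $2\Lambda\cdot r^2/4$ times the number of tests. If $r$ runs pass all tests, the corresponding covers have diversity at least $d$. If they fail a test, the diversity is at most $d-2\Lambda+n_0r^2/4<d$. The graph has polynomial size and pathwidth $O(\log h)$: for each step, keep its literals in the bag while going through its cliques and along its cycle.
\end{proof}

\subsection{The Minimum Distance}

In \textsc{Unary Bin Packing} we are given positive integers $a_1,\dots,a_m$ and $B$ in unary, and we ask whether the items fit into $b$ bins of capacity $B$. This problem is W[1]-hard parameterized by $b$~\cite{JKMS}. By adding items of size one, we may assume that $\sum_ja_j=bB$.

\begin{theorem}\label{thm:paths}
Deciding whether a disjoint union of paths has $r$ vertex covers with $\MinDiv\ge d$ is W[1]-hard parameterized by $r$. The same holds for minimum vertex covers.
\end{theorem}

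\begin{proof}
By Dirichlet's theorem, there is a prime $q>b$ with $q\equiv3\pmod 8$ and $q\equiv1\pmod p$ for all odd primes $p\le b!$. Let $r=q+1$, which is computable from $b$. Then $r/4$ is an integer with no prime factor up to $b!$. Since $q\equiv3\pmod4$ is prime, there is a Hadamard matrix of order $r$~\cite{Paley}.

Let $\Lambda=2bB+1$. We use the following weights: $b$ copies of $\Lambda-B$, then $r-1-b$ copies of $\Lambda$, and the item sizes $a_1,\dots,a_m$. For each weight $a$, the graph has a path with $2a$ vertices. Thus $n=2(r-1)\Lambda$. Put $d=r\Lambda$, so that $\binom r2d=nr^2/4$.

Suppose that $r$ covers have $\MinDiv\ge d$. By~\eqref{eq:div}, every vertex lies in exactly $r/2$ covers, and all distances equal $d$. Adjacent vertices then lie in complementary sets of covers. So every cover alternates along every path, and in particular it is a minimum cover. Describe each path by the vector in $\{\pm1\}^r$ that records which covers contain its first vertex. These vectors have sum zero. Denote them by $h_1,\dots,h_{r-1}$ for the large weights and by $x_1,\dots,x_m$ for the items.

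A path of weight $a$ with vector $x$ contributes $a(1-x(i)x(i'))$ to the distance between covers $i$ and $i'$. Hence all distances equal $d$ if and only if
\begin{equation}\label{eq:frame}
\Lambda\Bigl(\one\one^\top+\sum_{k=1}^{r-1}h_kh_k^\top-rI\Bigr)=B\sum_{k=1}^bh_kh_k^\top-\sum_{j=1}^ma_jx_jx_j^\top.
\end{equation}
The entries on the left are multiples of $\Lambda$, and those on the right have absolute value less than $\Lambda$. So both sides vanish. The left side shows that $\one,h_1,\dots,h_{r-1}$ are orthogonal. The right side shows that every vector orthogonal to $h_1,\dots,h_b$ is orthogonal to each $x_j$. Therefore
\[x_j=\sum_{k\le b}c_kh_k,\qquad c_k=\ip{x_j}{h_k}/r,\qquad\sum_kc_k^2=1.\]

Two $\pm1$ vectors of length $r$ with sum zero have an inner product congruent to $r$ modulo $4$. So $(r/4)c_k$ is an integer. On the other hand, the $c_k$ solve a nonsingular $b\times b$ system with entries $\pm1$, obtained by selecting $b$ coordinates. By Cramer's rule, their denominators are at most $b!$. By the choice of $r$, all $c_k$ are integers, and so $x_j=\pm h_k$ for one $k\le b$. Put item $j$ into this bin $k$. The matrices $h_kh_k^\top$ are linearly independent, so every bin has load $B$.

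Conversely, given a packing, let $\one,h_1,\dots,h_{r-1}$ be the columns of a normalized Hadamard matrix, and let $x_j=h_k$ for the items $j$ in bin $k$. Then~\eqref{eq:frame} holds, and the corresponding alternating covers have all distances equal to $d$.
\end{proof}

On these graphs, vertex covers are described by tables of constant size. Taking $\eps<1/d$ shows that the dependence on $1/\eps$ in Theorem~\ref{thm:min} cannot be made a fixed polynomial unless $\mathrm{FPT}=\mathrm{W[1]}$. Our last reduction explains the exponent $r^2$: every \emph{pair} of solutions can act as a bin.

\begin{theorem}\label{thm:cactus}
For $r\ge4$, \textsc{Unary Bin Packing} with at most $\binom r2$ bins reduces, in time polynomial in $r$ and the input length, to deciding whether a graph of treewidth two has $r$ minimum vertex covers with $\MinDiv\ge d$.
\end{theorem}

\begin{proof}
By adding bins and items of size $B$, we may assume that $b=\binom r2$. We identify the bins with the pairs in $\Pi$. Let $\Lambda=rm+1$. For an item of size $a$, take a path $p_0q_0p_1q_1\dots p_{r-1}q_{r-1}$ and cycles $C_1,\dots,C_{r-1}$ with $2\Lambda a$ vertices each. Join one vertex $v_k$ of $C_k$ to $q_{k-1}$ and $p_k$. The union of these gadgets is a cactus with a perfect matching. A cover of size $n/2$ contains exactly one end of each edge $p_kq_k$ and alternates along each cycle $C_k$.

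Such a cover \emph{selects} $k$ in a gadget if it omits $v_k$. It then contains $p_k$, so it omits $q_k$, contains $p_{k+1}$, omits $q_{k+1}$, and so on. Hence it selects no larger index, and therefore at most one index in each gadget. Every single index $k$ can be selected, using $q_0,\dots,q_{k-1},p_k,\dots,p_{r-1}$. In particular, the minimum covers have size $n/2$.

On the cycles of item $j$, a pair $\pi$ of minimum covers has distance $2\Lambda a_j(2-\lambda_{j\pi})$. Here $\lambda_{j\pi}=0$ if they select different indices, $\lambda_{j\pi}=1$ if exactly one of them selects an index, and $\lambda_{j\pi}=2$ otherwise. All the paths together contribute at most $2rm<2\Lambda$. Put $d=4\Lambda(bB-B)$. It follows that $\MinDiv\ge d$ if and only if
\begin{equation}\label{eq:load}
\sum_ja_j\lambda_{j\pi}\le2B\qquad\text{for all }\pi\in\Pi.
\end{equation}

Given a packing, in the gadget of each item let the two covers of its bin select the same index, and let the other $r-2$ covers select the remaining indices. Then~\eqref{eq:load} holds.

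Conversely, assume~\eqref{eq:load}. For each item $j$ we have $\sum_\pi\lambda_{j\pi}\ge2$. Indeed, if every cover selects one of the $r-1$ indices, then two covers select the same one; otherwise the sum is at least $r-1\ge3$. Summing~\eqref{eq:load} over $\pi$ shows that the sum is exactly $2$ for every item. So each item $j$ has a pair $\pi$ with $\lambda_{j\pi}=2$, and putting $j$ into bin $\pi$ gives a packing.
\end{proof}

The minimum covers of these graphs are again described by tables of constant size, since they are the covers with one end in each edge of a fixed perfect matching. So a factor $f(r)d^{o(r^2)}$ in the exact algorithm, or $f(r)(1/\eps)^{o(r^2)}$ in Theorem~\ref{thm:min}, would solve instances $I$ of \textsc{Unary Bin Packing} in time $f'(b)|I|^{o(b)}$.

\section{Conclusion}

For the sum of the distances, lifting a core of size $s$ to $r$ solutions costs $\binom{s+r-1}{r}$ per node, up to a factor $r^2$, and the size may be replaced by the rank. For the minimum distance, the lifting theorem fails for exact solutions at treewidth one, unless $\mathrm{FPT}=\mathrm{W[1]}$. It holds for $(1-\eps)$-approximate solutions, with the original dependence on the cores.

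Three questions remain. Can the rank in Theorem~\ref{thm:sum} be replaced by the number of states when there are join nodes? Can the factor $\Gamma$ in Theorem~\ref{thm:min} be lowered to $2^{O(r)}$ for fixed $\eps$? Finally, Theorem~\ref{thm:tight} proves optimality of the exponent only relative to satisfiability on bounded pathwidth, and we do not know how to derive it from $\mathrm{FPT}\ne\mathrm{W[1]}$ alone.

\end{document}
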